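\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\mb}{\mathbb}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\lt}{lt}

\title[]{Free skew fields from algebras with more generators than relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a skew field version of the generalized Freiheitssatz for associative algebras. Given any $m<n$ elements of the free algebra on $n$ generators over an arbitrary field, there is a homomorphism to a division algebra which makes these elements central, and under which some $n-m$ of the generators generate a free skew field. The $m$ elements can be sent to zero if they are sums of commutators, or if their abelianizations define a variety with a component of the expected dimension. In particular, the result applies to all presentations of Lie algebras and restricted Lie algebras with more generators than relations. We do not settle whether arbitrary elements without constant term can be sent to zero.
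\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Freiheitssatz of Magnus \cite{Mag} finds a free subgroup of rank $n-1$ in a group with $n$ generators and one relation. Romanovskii extended it to several relations: in a group with $n$ generators and $m<n$ relations, some $n-m$ of the generators freely generate a free subgroup \cite{Ro}. Wilson showed that these $n-m$ elements can be taken from any generating set \cite{Wi}, and Kharlampovich proved the analogue of Romanovskii's theorem for Lie algebras \cite{Kh}. We refer to a statement of this kind as a \emph{generalized Freiheitssatz}.

For associative algebras with one relation, the Freiheitssatz was proved in characteristic $0$ by Makar-Limanov, who solved the relation in a division algebra \cite{ML}. For several relations, Dotsenko, Iyudu and Korytin showed that an algebra without identity which has $n$ generators and $m$ relations is free if it can be generated by $n-m$ elements \cite{DIK}. In this paper we ask whether several relations can be solved in a division algebra, in such a way that $n-m$ of the generators satisfy no polynomial or even rational relation. Our main result says that this can always be done up to central elements. We write $F := k\langle x_1, \dots, x_n\rangle$ for the free algebra over a field $k$.

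\begin{thm} {\upshape (Theorem~\ref{thm: main})}
\label{thm: intro1}
Let $k$ be any field and let $f_1, \dots, f_m \in F$, where $m<n$. Then there is a homomorphism $\phi$ from $F$ to a division $k$-algebra such that each $\phi(f_j)$ is central and some $n-m$ of the elements $\phi(x_i)$ are rationally free.
\end{thm}

Here elements $y_1, \dots, y_d$ of a division algebra $D$ with center $Z$ are called \emph{rationally free} if the map $Y_i \mapsto y_i$ extends to an embedding into $D$ of the free skew field, that is, of the universal skew field of fractions of $Z\langle Y_1, \dots, Y_d\rangle$. Such elements generate a free algebra, but the converse is false.

Under a hypothesis that is easy to check, the central values can be taken to be zero. Let $f^{\ab}$ denote the image of $f \in F$ in $k[x_1, \dots, x_n]$, and let $[F,F]$ denote the linear span of the commutators $ab-ba$ in $F$.

\begin{thm} {\upshape (Corollary~\ref{cor: presentations})}
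\label{thm: intro2}
Let $A := F/(f_1, \dots, f_m)$, where $m<n$. Suppose that for some $0 \leq r \leq m$ the zero set of $f_1^{\ab}, \dots, f_r^{\ab}$ in $\overline{k}^{\,n}$ has a component of dimension $n-r$, and that $f_{r+1}, \dots, f_m \in [F,F]$. Then there is a homomorphism from $A$ to a division $k$-algebra such that every generating set of $A$ contains $n-m$ elements with rationally free images. In particular, these elements freely generate a free subalgebra of $A$.
\end{thm}

No homogeneity or smoothness is assumed here. The hypothesis can be arranged for the enveloping algebra of any Lie algebra with $n$ generators and $m$ relations, so we recover Kharlampovich's theorem in a stronger form. The same is true for restricted Lie algebras (Corollary~\ref{cor: Lie}). For arbitrary relators over an uncountable algebraically closed field, Theorem~\ref{thm: intro1} shows that the generalized Freiheitssatz holds once the constant terms of the relators are suitably chosen (Corollary~\ref{cor: constants}).

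The constant terms cannot be prescribed, even if $A$ is assumed to be nonzero (Example~\ref{ex: Leavitt}). One might hope that the conclusion of Theorem~\ref{thm: intro2} holds whenever all of the constant terms are zero. We have not been able to prove this, and in that respect our results fall short of a complete answer. We also note that \cite{DIK} reports an earlier analogue of Romanovskii's theorem for associative algebras over finite fields. We have not been able to consult that work or to determine its precise scope, and we do not use it. If it produces $n-m$ free generators for all relators without constant term, then specialization gives the same over every field; our statements about division algebras and rational freeness would not follow in this way.

We look for solutions in division algebras of large prime degree $\ell$. The variety of solutions in $\ell \times \ell$ matrices has large dimension for trivial reasons, but its points may be very degenerate, as the relation $x^2=0$ shows. We use a Borsuk--Ulam argument for the group $(\mb{Z}/\ell)^2$, in the style of \cite{FH}, to find a large subvariety whose generic point lies in a division algebra. We then show that on such a subvariety each generator contributes either $o(\ell^2)$ to the dimension or else is free of the previous ones. Cohomological methods for solving equations in matrix groups go back to Gerstenhaber and Rothaus \cite{GR}, and Klyachko and Thom used matrices of prime size together with cohomology modulo that prime \cite{KT}. The relation between equations in division algebras and fixed points of finite abelian subgroups of $\operatorname{PGL}_\ell$ was used by Reichstein and Youssin to show that certain equations have no solutions \cite{RY}.

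\section{Zeros of semi-invariant polynomials}
\label{sec: zeros}

The goal of this section is a proposition that produces large subvarieties, equipped with special valuations, in the zero set of a system of semi-invariant polynomials. Throughout Sections~\ref{sec: zeros} and~\ref{sec: symbol}, the field $k$ is algebraically closed and $\ell$ is a prime different from $\operatorname{char} k$.

Let $\Gamma := (\mb{Z}/\ell)^2$, and identify its character group with $\mb{F}_\ell^2$. By a $\Gamma$-scheme we mean a quasi-projective $k$-scheme with an action of $\Gamma$. The ring of regular functions on a $\Gamma$-scheme is graded by $\mb{F}_\ell^2$, as is the function field of an irreducible $\Gamma$-variety. We say that a function has \emph{weight} $\chi$ if it lies in the component indexed by $\chi$, and we call a nonzero function of nonzero weight \emph{moving}. All valuations are trivial on $k$. A valuation $v$ of the function field of an irreducible $\Gamma$-variety is \emph{separating} if $v(g) \neq 0$ for every moving rational function $g$.

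\begin{prop}
\label{prop: zeros}
Let $V$ be a finite-dimensional representation of $\Gamma$, and let $n := \dim V^\Gamma$. Let $g_1, \dots, g_q \in k[V]$ have nonzero weights $\chi_1, \dots, \chi_q$, and let $\tau_1, \dots, \tau_n \in k[V]$ have weight $0$. Suppose that the restrictions of the $\tau_i$ to $V^\Gamma$ have an isolated common zero $p$, and that
\[
\mu := \dim_k \mathcal{O}_{V^\Gamma, p}/(\tau_1, \dots, \tau_n)
\]
is not divisible by $\ell$. Then the common zero set of all of the $g_j$ and $\tau_i$ contains a $\Gamma$-stable irreducible closed subvariety $W$ such that $\dim W \geq \dim V - q - n$ and $k(W)$ has a separating valuation.
\end{prop}

The proof uses the equivariant Chow groups of Totaro and of Edidin and Graham \cite{To, EG}. For a $\Gamma$-scheme $Y$, let $A^\Gamma_*(Y)$ be its equivariant Chow group tensored with $\mb{F}_\ell$. Let $\Lambda$ be the symmetric algebra of the character group, which is a polynomial ring in two variables over $\mb{F}_\ell$. We need the following standard facts.

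\begin{enumerate}
\item[(A1)] $A^\Gamma_*(Y)$ is a $\Lambda$-module. A character $\chi$ acts as the first Chern class of the equivariant line bundle whose invariant sections are the functions of weight $\chi$. In particular, $\chi$ acts as zero if $Y$ carries a nowhere vanishing function of weight $\chi$. If $Y$ is a point, then $A^\Gamma_*(Y)$ is freely generated over $\Lambda$ by the class of the point.
\item[(A2)] Every $\Gamma$-invariant cycle on $Y$ has a class in $A^\Gamma_*(Y)$. Pushforward along proper equivariant maps and restriction to stable open sets are $\Lambda$-linear. If $U \subseteq Y$ is stable and open, then $A^\Gamma_*(Y \setminus U) \to A^\Gamma_*(Y) \to A^\Gamma_*(U)$ is exact.
\item[(A3)] A regular function $g$ of weight $\chi$ defines a $\Lambda$-linear map $A^\Gamma_*(Y) \to A^\Gamma_*(Y \cap \{g=0\})$, which we write as $a \mapsto g \cdot a$. These maps commute with each other and with the maps in (A2). If $g$ vanishes identically on $Y$, then $g \cdot a = \chi a$. If $W \subseteq Y$ is stable, closed, reduced and equidimensional, and $g$ vanishes identically on no component of $W$, then $g \cdot [W]$ is the class of the divisor of $g$ on $W$.
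\end{enumerate}

\noindent The maps in (A3) are the intersections with pseudo-divisors of \cite[\S\S 2.3--2.4]{Fu}, carried out on the quotient schemes that define $A^\Gamma_*$. A class is \emph{torsion} if it is killed by a nonzero element of the domain $\Lambda$. We first explain how valuations arise from classes that are not torsion.

\begin{lem}
\label{lem: valuation}
Let $W$ be a reduced $\Gamma$-scheme whose irreducible components are permuted transitively by $\Gamma$. If $[W] \in A^\Gamma_*(W)$ is not torsion, then $W$ is irreducible and $k(W)$ has a separating valuation.
\end{lem}

\begin{proof}
Suppose that a $\Gamma$-scheme $Y$ is covered by stable open sets $U_1, \dots, U_s$, and that each $U_i$ carries a nowhere vanishing function of nonzero weight $\chi_i$. We claim that the product $\chi_1 \cdots \chi_s \in \Lambda$ kills $A^\Gamma_*(Y)$. Indeed, for any class $a$ the restriction of $\chi_s a$ to $U_s$ is zero by (A1). So $\chi_s a$ comes from $Y \setminus U_s$ by (A2), and the claim follows by induction on $s$. Since $[W]$ is not torsion, no such $Y$ can have a proper equivariant map to $W$ that sends $[Y]$ to $[W]$.

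If $W$ is reducible, let $Y$ be the disjoint union of its components. These are indexed by a nontrivial quotient of $\Gamma$, and a nontrivial character of this quotient gives a locally constant, nowhere vanishing, moving function on $Y$. This is impossible by the previous paragraph, so $W$ is irreducible.

Now suppose that $k(W)$ has no separating valuation. Then the space of all valuation rings of $k(W)$ containing $k$ is covered by the open sets $\{\mathcal{O} \,|\, a, a^{-1} \in \mathcal{O}\}$ with $a$ moving. This space is quasi-compact \cite[Theorem 10.5]{Mat}, so there are moving functions $a_1, \dots, a_s$ such that every valuation is zero on some $a_i$. Let $Y \subseteq W \times (\mb{P}^1)^s$ be the closure of the graph of the rational map $(a_1, \dots, a_s)$, where $\Gamma$ scales each copy of $\mb{P}^1$ so as to make this map equivariant. Then $Y \to W$ is proper, equivariant and birational. Each point of $Y$ is the center of a valuation, and so one of its last $s$ coordinates is neither $0$ nor $\infty$. Thus the stable open sets $U_i := \{a_i \neq 0, \infty\}$ cover $Y$, which again contradicts the first paragraph.
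\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: zeros}]
Let $Y$ be the common zero set, and consider the class
\[
\theta := g_1 \cdot \ldots \cdot g_q \cdot \tau_1 \cdot \ldots \cdot \tau_n \cdot [V] \in A^\Gamma_*(Y).
\]
We claim that $\theta$ is not torsion. Choose linearly independent linear forms $z_1, \dots, z_b$, each having a weight, whose common zero set is $V^\Gamma$. Then $z_1 \cdot \ldots \cdot z_b \cdot [V] = [V^\Gamma]$. Each $g_j$ vanishes on $V^\Gamma$ because its weight is nonzero, so (A3) gives
\[
z_1 \cdot \ldots \cdot z_b \cdot \theta = \chi_1 \cdots \chi_q \, \big( \tau_1 \cdot \ldots \cdot \tau_n \cdot [V^\Gamma] \big) \in A^\Gamma_*(Y \cap V^\Gamma).
\]
The point $p$ is open in $Y \cap V^\Gamma$, and the $\tau_i$ form a regular sequence in $\mathcal{O}_{V^\Gamma,p}$. Hence all of the intersections on the right are proper near $p$, and by \cite[Proposition 7.1]{Fu} the restriction of this class to $p$ is $\mu \chi_1 \cdots \chi_q [p]$. This is not torsion, by (A1) and the assumption on $\mu$. All of the maps we have applied to $\theta$ are $\Lambda$-linear, so the claim follows.

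On the other hand, we can compute $\theta$ one function at a time. Suppose that $W$ is a stable reduced closed subscheme of $V$ whose components are permuted transitively. A function $g$ of weight $\chi$ vanishes either on all of these components or on none of them. In the first case $g \cdot [W] = \chi [W]$. In the second, $g \cdot [W]$ is a linear combination of classes of subschemes of the same kind, of dimension $\dim W - 1$. It follows that $\theta = \sum_i \lambda_i [W_i]$, where $\lambda_i \in \Lambda$ and each $W_i \subseteq Y$ is of this kind and has dimension at least $\dim V - q - n$. Some $[W_i]$ is not torsion in $A^\Gamma_*(Y)$, and so it is not torsion in $A^\Gamma_*(W_i)$ either. Lemma~\ref{lem: valuation} shows that $W := W_i$ has the required properties.
\end{proof}

\section{Lemmas on valued symbol algebras}
\label{sec: symbol}

In this section, we use a separating valuation to construct a division algebra $\Delta$ of degree $\ell$. We then show that a nontrivial linear equation $\sum a_i y b_i = 0$ with a bounded number of terms has few solutions in $\Delta$ when $\ell$ is large. This is false in a matrix algebra, and it is our reason for working with division algebras.

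Fix a primitive $\ell$th root of unity $\zeta \in k$, and matrices $P, Q \in M_\ell(k)$ with $P^\ell = Q^\ell = 1$ and $PQ = \zeta QP$. For $\alpha = (\alpha_1, \alpha_2) \in \mb{F}_\ell^2$ put $u_\alpha := P^{\alpha_1} Q^{\alpha_2}$. The $u_\alpha$ form a basis of $M_\ell(k)$, and
\[
u_\alpha u_\beta = \zeta^{\langle \alpha, \beta \rangle} u_\beta u_\alpha \in k^* u_{\alpha+\beta}, \qquad \text{where } \langle \alpha, \beta \rangle := \alpha_1\beta_2 - \alpha_2\beta_1.
\]
Define numbers $\epsilon_1(\ell) \leq \epsilon_2(\ell) \leq \cdots$ by
\[
\epsilon_1(\ell) := 0, \qquad \epsilon_q(\ell) := \big( \epsilon_{q-1}(\ell) + 1/\ell \big)^{1/2}.
\]
For fixed $q$ we have $\epsilon_q(\ell) \to 0$ as $\ell \to \infty$. We begin with a crude bound for the number of zeros of a character sum, which has the advantage of holding in all characteristics.

\begin{lem}
\label{lem: sums}
Let $\kappa$ be a field containing $k$, let $c_1, \dots, c_q \in \kappa$ be nonzero, where $q \geq 1$, and let $\alpha_1, \dots, \alpha_q \in \mb{F}_\ell^2$ be distinct. Then $\psi(\gamma) := \sum_{i} c_i \zeta^{\langle \alpha_i, \gamma \rangle}$ vanishes for at most $\epsilon_q(\ell) \ell^2$ elements $\gamma \in \mb{F}_\ell^2$.
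\end{lem}

\begin{proof}
We use induction on $q$, the case $q=1$ being clear. Let $S$ be the set of zeros of $\psi$. If $\delta \in \mb{F}_\ell^2$ satisfies $\langle \alpha_1 - \alpha_q, \delta \rangle \neq 0$, then
\[
\psi(\gamma+\delta) - \zeta^{\langle \alpha_q, \delta \rangle} \psi(\gamma) = \sum_{i<q} c_i \big( \zeta^{\langle \alpha_i, \delta \rangle} - \zeta^{\langle \alpha_q, \delta \rangle} \big) \zeta^{\langle \alpha_i, \gamma \rangle}
\]
is a sum of the same kind with between $1$ and $q-1$ nonzero terms. It vanishes on $S \cap (S-\delta)$, so this set has at most $\epsilon_{q-1}(\ell)\ell^2$ elements. There are only $\ell$ other values of $\delta$, and thus
\[
|S|^2 = \sum_\delta |S \cap (S-\delta)| \leq \epsilon_{q-1}(\ell) \ell^4 + \ell^3 = \epsilon_q(\ell)^2 \ell^4. \qedhere
\]
\end{proof}

The next two lemmas have the following setting.

\begin{hypothesis}
\label{hyp: symbol}
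Let $K = \bigoplus_{\alpha \in \mb{F}_\ell^2} K_\alpha$ be a graded $k$-algebra which is a field, with every $K_\alpha \neq 0$. Let $v$ be a valuation of $K$ such that $v(a) \neq 0$ whenever $0 \neq a \in K_\alpha$ and $\alpha \neq 0$. Let $\Delta := \bigoplus_\alpha K_\alpha u_\alpha \subseteq M_\ell(K)$.
\end{hypothesis}

Then $K_0$ is a field and each $K_\alpha$ is one-dimensional over it. So $\Delta$ is a $K_0$-algebra with $\Delta \otimes_{K_0} K = M_\ell(K)$, and its center is $K_0$. Nonzero elements of different components $K_\alpha$ have different values. Given $0 \neq a = \sum a_\alpha u_\alpha \in \Delta$, there is therefore a unique $\alpha$ for which $v(a_\alpha)$ is least. We call $\alpha$ the \emph{type} of $a$, and we put $v(a) := v(a_\alpha)$ and $\lt(a) := a_\alpha u_\alpha$. As usual, $v(0) := \infty$.

\begin{lem}
\label{lem: types}
Assume Hypothesis~\ref{hyp: symbol}.
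\begin{enumerate}
\item For nonzero $a, b \in \Delta$ we have $v(ab - \lt(a)\lt(b)) > v(a)+v(b) = v(ab)$. In particular, $\Delta$ is a division algebra.
\item Every $K_0$-subspace of $\Delta$ has a basis whose elements have distinct types.
\end{enumerate}
\end{lem}

\begin{proof}
(1). When $ab$ is expanded, the term $\lt(a)\lt(b)$ has value $v(a)+v(b)$ and all other terms have larger value. So $\Delta$ is a domain, and it is finite-dimensional over $K_0$.

(2). Choose a nonzero element $a$ of the subspace, say of type $\alpha$. The elements of the subspace in which the coefficient of $u_\alpha$ is zero form a complement to $K_0 a$, and none of them has type $\alpha$. Now use induction on the dimension.
\end{proof}

\begin{lem}
\label{lem: kernel}
Assume Hypothesis~\ref{hyp: symbol}, and suppose that $\sum_{i=1}^q a_i \otimes b_i \in \Delta \otimes_{K_0} \Delta$ is nonzero. Then the solutions $y \in M_\ell(K)$ of the equation $\sum_i a_i y b_i = 0$ form a $K$-vector space of dimension at most $\epsilon_q(\ell)\ell^2$.
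\end{lem}

\begin{proof}
Since $\Delta \otimes_{K_0} K = M_\ell(K)$, it is enough to bound the $K_0$-dimension of the space of solutions in $\Delta$. Applying Lemma~\ref{lem: types}(2) to the span of the $a_i$, and decreasing $q$ if necessary, we may assume that the $a_i$ are nonzero with distinct types $\alpha_i$, and that the $b_i$ are nonzero.

Let $J$ be the set of indices $i$ for which $v(a_i b_i)$ is least. For $i \in J$, the single terms $\lt(a_i)\lt(b_i)$ all have the same value, and hence the same type. We may thus write $\lt(a_i)\lt(b_i) = c_i w$, where $w$ is independent of $i \in J$ and $c_i \in K_0$ has value $0$. If $0 \neq y \in \Delta$ has type $\gamma$, then Lemma~\ref{lem: types}(1) gives
\[
\sum_i a_i y b_i = \Big( \sum_{i \in J} c_i \zeta^{\langle \alpha_i, \gamma \rangle} \Big) \lt(y) \, w + y', \qquad \text{where } v(y') > v(y) + v(w).
\]
So if $y$ is a solution, then $\sum_{i \in J} \overline{c}_i \zeta^{\langle \alpha_i, \gamma \rangle} = 0$ in the residue field of $K_0$. By Lemma~\ref{lem: sums}, at most $\epsilon_q(\ell)\ell^2$ types occur among the solutions. The result now follows from Lemma~\ref{lem: types}(2).
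\end{proof}

\section{The main theorem}
\label{sec: main}

We now combine the results of the last two sections. First we recall two facts about free skew fields from \cite[\S\S 5.8, 7.5]{Co}. An $N \times N$ matrix over a free algebra is \emph{full} if it is not the product of an $N \times (N-1)$ matrix and an $(N-1) \times N$ matrix. The full matrices are exactly those that are invertible over the free skew field, and the free skew field is the universal localization of the free algebra at these matrices. Thus a family is rationally free if and only if every full matrix is invertible when evaluated at it. Secondly, if $M$ is any square matrix over a free algebra, then the block sum of $M$ with a suitable identity matrix can be multiplied on both sides by invertible matrices so as to become \emph{linear}, that is, to have entries of degree at most $1$.

The next lemma turns a rational relation into a nonzero tensor. A similar use of linear matrices of least size appears in the work of Mai, Speicher and Yin \cite{MSY}.

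\begin{lem}
\label{lem: pencil}
Let $D$ be a division algebra with center $Z$. Suppose that the family $(y_i)_{i \in I}$ in $D$ is rationally free, and that it ceases to be so when one more element $y_j$ is added. Then there are square matrices $B_0$, $B_j \neq 0$ and $B_i$ $(i \in I)$ over $Z$, and a row $\eta$ and a column $\xi$ over $D$, such that
\[
M := B_0 + \sum_{i \in I} B_i y_i + B_j y_j \quad \text{satisfies} \quad \eta M = 0 \ \text{ and } \ M\xi = 0,
\]
and such that the entries of $\eta$ are linearly independent over $Z$, as are those of $\xi$.
\end{lem}

\begin{proof}
By the facts above, there is a full linear matrix $L = B_0 + \sum_{i \in I} B_i Y_i + B_j Y_j$ whose value $M$ is not invertible over $D$. Choose one whose size $N$ is least. Then $B_j \neq 0$, since $(y_i)_{i \in I}$ is rationally free. Choose nonzero $\eta$ and $\xi$ with $\eta M = 0$ and $M \xi = 0$.

Suppose that the entries of $\xi$ are dependent over $Z$. After multiplying $L$ on the right by an element of $\operatorname{GL}_N(Z)$, we may assume that the last entry of $\xi$ is zero. Then $N \geq 2$, and the first $N-1$ columns of $M$ are dependent over $D$. The first $N-1$ columns of $L$ are independent over the free skew field, so they contain a full $(N-1) \times (N-1)$ submatrix. Its value is not invertible over $D$, contrary to the choice of $N$. The argument for $\eta$ is symmetric.
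\end{proof}

\begin{thm}
\label{thm: main}
Let $k$ be any field, let $F := k\langle x_1, \dots, x_n\rangle$, and let $f_1, \dots, f_m \in F$ with $m<n$. Let $0 \leq r \leq m$, and suppose that the zero set of $f_1^{\ab}, \dots, f_r^{\ab}$ in $\overline{k}^{\,n}$ has an irreducible component of dimension $n-r$; this holds automatically if $r=0$. Then there are a division $k$-algebra $D$, with center $Z$, and a $k$-algebra homomorphism $\phi: F \to D$ with the following properties:
\begin{enumerate}
\item $\phi(f_j) \in Z$ for all $j$, and $\phi(f_j) = 0$ for $j \leq r$;
\item $\phi([F,F]) \cap Z = 0$;
\item every set that generates $\phi(F)$ as a $k$-algebra contains $n-m$ rationally free elements.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed, since a homomorphism constructed over $\overline{k}$ retains these properties when restricted to $F$. Choose a point $p$ which lies on the given component and on no other. There are $h_{r+1}, \dots, h_n \in F$ of degree $1$ such that $p$ is an isolated common zero of $f_1^{\ab}, \dots, f_r^{\ab}, h_{r+1}^{\ab}, \dots, h_n^{\ab}$. Let $\mu$ be its multiplicity.

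Fix a prime $\ell$ larger than $n$, $\mu$ and $\operatorname{char} k$. Let $V$ be the affine space with coordinates $t_{i,\alpha}$, where $1 \leq i \leq n$ and $\alpha \in \mb{F}_\ell^2$, and let $\Gamma$ act on $V$ so that $t_{i,\alpha}$ has weight $\alpha$. Put $X_i := \sum_\alpha t_{i,\alpha} u_\alpha \in M_\ell(k[V])$. For any $f \in F$ we can write
\[
f(X_1, \dots, X_n) = \sum_\alpha f^{(\alpha)} u_\alpha,
\]
where $f^{(\alpha)} \in k[V]$ has weight $\alpha$. The space $V^\Gamma = k^n$ consists of the tuples of scalar matrices, and the restriction of $f^{(0)}$ to it is $f^{\ab}$.

We apply Proposition~\ref{prop: zeros} to the $m(\ell^2-1)$ functions $f_j^{(\alpha)}$ with $\alpha \neq 0$, together with the $n$ invariant functions $f_1^{(0)}, \dots, f_r^{(0)}, h_{r+1}^{(0)}, \dots, h_n^{(0)}$. This gives a stable irreducible subvariety $W_\ell$ on which all of these functions vanish, such that $K_\ell := k(W_\ell)$ has a separating valuation and
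\begin{equation}
\label{eq: lower}
\dim W_\ell \geq n\ell^2 - m(\ell^2-1) - n = (n-m)(\ell^2-1).
\end{equation}
The weights that occur in $K_\ell$ form a subgroup of $\mb{F}_\ell^2$. If this subgroup were proper, then at most $n\ell$ of the coordinates would be nonzero on $W_\ell$. This contradicts \eqref{eq: lower}, because $\ell > n$. Thus $K_\ell$ satisfies Hypothesis~\ref{hyp: symbol}, and we obtain a division algebra $\Delta_\ell \subseteq M_\ell(K_\ell)$. Restricting the $X_i$ to $W_\ell$ defines a homomorphism $\phi_\ell: F \to \Delta_\ell$. By construction each $\phi_\ell(f_j)$ is a scalar matrix, and it is zero if $j \leq r$.

Let $D$ be the ultraproduct of the $\Delta_\ell$ with respect to a nonprincipal ultrafilter on this set of primes, and let $\phi: F \to D$ be induced by the $\phi_\ell$. We say ``almost all $\ell$'' to mean all $\ell$ in some member of the ultrafilter. By \L o\'s's theorem, $D$ is a division algebra whose center $Z$ is the ultraproduct of the centers of the $\Delta_\ell$, so (1) holds. If $g \in [F,F]$ and $\phi(g) \in Z$, then $\phi_\ell(g)$ is a scalar matrix of trace zero for almost all $\ell$. Since $\ell \neq \operatorname{char} k$, such a matrix is zero. This proves (2).

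To prove (3), we may assume that the generating set is finite, say $\{y_1, \dots, y_s\}$. Choose $I \subseteq \{1, \dots, s\}$ maximal such that $(y_i)_{i \in I}$ is rationally free. We must show that $|I| \geq n-m$. For each $j \notin I$, choose matrices and vectors as in Lemma~\ref{lem: pencil}. Let $N$ bound the sizes of all of these matrices over $Z$, and let $b$ be the total number of their entries. Neither number depends on $\ell$.

Choose representatives in the $\Delta_\ell$ for the finitely many elements of $D$ involved. For almost all $\ell$, these representatives satisfy the conclusions of Lemma~\ref{lem: pencil} in $\Delta_\ell$, and each $\phi_\ell(x_i)$ is a polynomial over $k$ in the representatives of $y_1, \dots, y_s$. Fix such an $\ell$, and use the same letters for the representatives.

Let $\mathcal{D}$ be the $K_\ell$-vector space of $k$-derivations of $K_\ell$, which has dimension at least $\dim W_\ell$. We let derivations act entrywise on $M_\ell(K_\ell)$. The entries of $y_1, \dots, y_s$ generate the field $K_\ell$, so any $\partial \in \mathcal{D}$ is determined by $\partial y_1, \dots, \partial y_s$. Let $\mathcal{D}_0$ be the subspace of derivations which kill $y_i$ for all $i \in I$, and which also kill the $b$ central elements just counted. Its codimension is at most $|I|\ell^2 + b$.

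Let $\partial \in \mathcal{D}_0$ and $j \notin I$, and let $M$, $B_j$, $\eta$ and $\xi$ be the data chosen for $j$. Applying $\partial$ to the equation $M\xi = 0$ and multiplying on the left by $\eta$, we obtain
\[
\sum_{c,d} (B_j)_{cd} \, \eta_c \, (\partial y_j) \, \xi_d = 0.
\]
The tensor $\sum_{c,d} (B_j)_{cd} \, \eta_c \otimes \xi_d$ is nonzero, because $B_j \neq 0$ and the entries of each of $\eta$ and $\xi$ are independent over the center. It is a sum of at most $N$ simple tensors. So by Lemma~\ref{lem: kernel}, $\partial y_j$ lies in a subspace of $M_\ell(K_\ell)$ of dimension at most $\epsilon_N(\ell)\ell^2$ which does not depend on $\partial$. It follows that $\dim \mathcal{D}_0 \leq s \, \epsilon_N(\ell)\ell^2$. Comparing with \eqref{eq: lower}, we get
\[
(n-m)(\ell^2-1) \leq |I|\ell^2 + b + s \, \epsilon_N(\ell) \ell^2.
\]
This holds for infinitely many $\ell$. Dividing by $\ell^2$ and letting $\ell \to \infty$ gives $|I| \geq n-m$.
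\end{proof}

\section{Applications to presentations}

In this last section, we draw consequences for algebras given by generators and relations. The first contains Theorem~\ref{thm: intro2}.

\begin{cor}
\label{cor: presentations}
Let $k$ be any field and let $A := F/(f_1, \dots, f_m)$, where $m<n$. Suppose that for some $0 \leq r \leq m$ the zero set of $f_1^{\ab}, \dots, f_r^{\ab}$ in $\overline{k}^{\,n}$ has a component of dimension $n-r$, and that $f_j \in [F,F] + (f_1, \dots, f_{j-1})$ for all $j > r$. Then there is a homomorphism from $A$ to a division $k$-algebra such that every generating set of $A$ contains $n-m$ elements with rationally free images.
\end{cor}

\begin{proof}
Let $\phi$ be given by Theorem~\ref{thm: main}, so that $\phi(f_j) = 0$ for $j \leq r$. If $j>r$ and $\phi$ kills $f_1, \dots, f_{j-1}$, then $\phi(f_j) \in \phi([F,F]) \cap Z = 0$. Thus $\phi$ factors through $A$, and Theorem~\ref{thm: main}(3) applies to the image of any generating set of $A$.
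\end{proof}

For Lie algebras, no hypothesis on the relators is needed.

\begin{cor}
\label{cor: Lie}
Let $L$ be a Lie algebra, or a restricted Lie algebra, with $n$ generators and $m<n$ relations over a field $k$. Then the enveloping algebra of $L$, respectively its restricted enveloping algebra, has a homomorphism to a division $k$-algebra such that every generating set of $L$ contains $n-m$ elements with rationally free images. These elements freely generate a free Lie subalgebra, respectively a free restricted Lie subalgebra, of $L$.
\end{cor}

\begin{proof}
We may extend scalars and assume that $k$ is algebraically closed. The algebra in question is $F/(f_1, \dots, f_m)$, where the relators $f_j$ lie in the Lie subalgebra, or the restricted Lie subalgebra, of $F$ generated by the $x_i$. The last assertion follows from the first, so it is enough to arrange the hypothesis of Corollary~\ref{cor: presentations}.

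In the first case, each $f_j$ is the sum of a linear form and an element of $[F,F]$. After a linear change of the relators, we may assume that $f_1^{\ab}, \dots, f_r^{\ab}$ are linearly independent and that the other relators lie in $[F,F]$, as required.

In the restricted case, let $p := \operatorname{char} k$. Each $f_j$ is a linear combination of powers $w^{p^e}$ of Lie monomials $w$. The space $[F,F]$ is closed under $p$th powers, since $(a+b)^p \equiv a^p + b^p$ and $(ab)^p \equiv (ba)^p$ modulo $[F,F]$. So $f_j$ is the sum of an element of $[F,F]$ and an additive polynomial $\sum c_{ie} x_i^{p^e}$. The additive polynomials in $k[x_1, \dots, x_n]$ form a free left module, with basis $x_1, \dots, x_n$, over the twisted polynomial ring generated by $k$ and the $p$th power map. This ring has a division algorithm. Hence, by reordering the relators and repeatedly replacing $f_i$ by $f_i - c f_j^{p^e}$ with $i \neq j$, we can put $f_1^{\ab}, \dots, f_m^{\ab}$ in row echelon form. These operations do not change the ideal. If there are $r$ nonzero rows, then their zero set maps onto the space of the $n-r$ non-pivot coordinates with finite fibers, and so it has dimension $n-r$. The other relators lie in $[F,F]$.
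\end{proof}

Next we show that over a large field the central values in Theorem~\ref{thm: main} can be replaced by scalars.

\begin{cor}
\label{cor: constants}
Let $k$ be uncountable and algebraically closed, and let $f_1, \dots, f_m \in F$ be arbitrary, where $m<n$. Then there are $c_1, \dots, c_m \in k$ such that some $n-m$ of the $x_i$ freely generate a free subalgebra of $F/(f_1 - c_1, \dots, f_m - c_m)$.
\end{cor}

\begin{proof}
Let $k_0$ be a countable subfield of $k$ containing the coefficients of the $f_j$, and apply Theorem~\ref{thm: main} over $k_0$ with $r=0$. Put $z_j := \phi(f_j)$ and $k_1 := k_0(z_1, \dots, z_m) \subseteq Z$. Then $\phi$ extends to $k_1\langle x_1, \dots, x_n \rangle/(f_1 - z_1, \dots, f_m - z_m)$, and so some $n-m$ of the $x_i$ freely generate a free $k_1$-subalgebra of this algebra. There is a $k_0$-embedding of $k_1$ in $k$. Let $c_j$ be the image of $z_j$, and extend scalars along this embedding.
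\end{proof}

Finally, we show that some restriction on the constant terms is necessary. The example uses the familiar relations which make a free module of rank one contain one of infinite rank.

\begin{example}
\label{ex: Leavitt}
Let $A$ have the $N+4$ generators $a_1, a_2, b_1, b_2, z_1, \dots, z_N$ and the five relations
\[
b_i a_j = \delta_{ij} \quad (1 \leq i, j \leq 2), \qquad \sum_{i=1}^N a_1^i a_2 z_i = 0.
\]
Then $A \neq 0$, since it acts on any infinite-dimensional vector space with the $z_i$ acting as zero. Multiplying the last relation on the left by $b_2 b_1^i$ gives $z_i = 0$. So only four of the generators are nonzero, although the number of generators exceeds the number of relations by $N-1$.
\end{example}

\noindent This algebra has no homomorphism to $k$, and so it says nothing about relators without constant term. Our argument stops at such relators for the following reason. If $f^{\ab} = 0$ but $f \notin [F,F]$, as happens for $f = [x_1,x_2]^2$ in characteristic $0$, then $f^{(0)}$ is a nonzero invariant function which vanishes on $V^\Gamma$. Adding it to the equations in Proposition~\ref{prop: zeros} makes the class computed at $p$ equal to zero, and so the proof gives no subvariety $W$.

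\begin{thebibliography}{MSY}

\bibitem[Co]{Co} P.~M. Cohn, \emph{Free ideal rings and localization in general rings}, New Mathematical Monographs 3, Cambridge University Press, 2006.

\bibitem[DIK]{DIK} V.~Dotsenko, N.~Iyudu, and D.~Korytin, \emph{An analogue of the Magnus problem for associative algebras}, J. Math. Sci. \textbf{131} (2005), 6023--6026; arXiv:0801.3009.

\bibitem[EG]{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[FH]{FH} E.~Fadell and S.~Husseini, \emph{An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems}, Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988), 73--85.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GR]{GR} M.~Gerstenhaber and O.~S. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 1531--1533.

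\bibitem[Kh]{Kh} O.~G. Kharlampovich, \emph{Lyndon's condition for solvable Lie algebras}, Izv. Vyssh. Uchebn. Zaved. Mat. (1984), no.~9, 50--59.

\bibitem[KT]{KT} A.~Klyachko and A.~Thom, \emph{New topological methods to solve equations over groups}, Algebr. Geom. Topol. \textbf{17} (2017), 331--353.

\bibitem[Mag]{Mag} W.~Magnus, \emph{\"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz)}, J. Reine Angew. Math. \textbf{163} (1930), 141--165.

\bibitem[MSY]{MSY} T.~Mai, R.~Speicher, and S.~Yin, \emph{The free field: realization via unbounded operators and Atiyah property}, J. Funct. Anal. \textbf{285} (2023).

\bibitem[ML]{ML} L.~Makar-Limanov, \emph{Algebraically closed skew fields}, J. Algebra \textbf{93} (1985), 117--135.

\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[RY]{RY} Z.~Reichstein and B.~Youssin, \emph{Conditions satisfied by characteristic polynomials in fields and division algebras}, J. Pure Appl. Algebra \textbf{166} (2002), 165--189; arXiv:math/0002176.

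\bibitem[Ro]{Ro} N.~S. Romanovskii, \emph{Free subgroups of finitely-presented groups}, Algebra i Logika \textbf{16} (1977), 88--97.

\bibitem[To]{To} B.~Totaro, \emph{The Chow ring of a classifying space}, Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999, 249--281.

\bibitem[Wi]{Wi} J.~S. Wilson, \emph{On growth of groups with few relators}, Bull. London Math. Soc. \textbf{36} (2004), 1--2.

\end{thebibliography}

\end{document}
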